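\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathbf e}
\newcommand{\odd}{\mathrm{odd}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf A necessary and sufficient condition for the GKM\\[4pt] description of generalized equivariant cohomologies}
\bigskip

{\small
\begin{quote}
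\noindent{\em Abstract.} In 2005, Harada, Henriques and Holm gave a GKM description of the generalized equivariant cohomology $E_G^*(X)$ of a space $X$, under four hypotheses on a stratification of $X$. We drop the stratification and give a condition that is necessary as well as sufficient. Here $G$ is a compact Lie group with a central torus $T$, the space $X$ is any finite $G$-CW complex, and $E_G^*$ is any complex oriented theory that satisfies the Atiyah--Bott lemma. We prove that complex cobordism $MU_G^*$ is such a theory for every $G$. For $G=T$, the GKM description holds if and only if restriction to every closed subgroup of codimension at most two is surjective. Codimension $j$ governs the first $j$ terms of the Atiyah--Bredon sequence in the same way. If the fixed points are isolated, the whole sequence is exact in $MU_T^*$ if and only if no fixed set $X^H$ has non-equivariant cobordism in odd degrees. For stratified spaces, such as Kac--Moody flag varieties with the action of any subtorus, we need no hypothesis on attaching maps and no coprimality.
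\end{quote}}

\section{Introduction and Background}

This paper decides when a generalized equivariant cohomology ring can be read off from the fixed points and one-dimensional orbits of a torus action. The case of most interest is tom Dieck's equivariant complex cobordism. The results also cover $K$-theory, rational cohomology and the Morava theories.

Our starting point is the main theorem of Harada, Henriques and Holm \cite[Theorem~3.1]{HHH}, which extends the theorem of Goresky, Kottwitz and MacPherson \cite{GKM}. It has four hypotheses.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(H1)] The $G$-space $X$ is built by attaching disc bundles of vector bundles $V_i\to F_i$.
\item[(H2)] Each $V_i$ is a sum of $E$-oriented bundles $V_{ij}$, $j<i$.
\item[(H3)] The sphere bundle $S(V_{ij})$ is attached through a map $f_{ij}:F_i\to F_j$.
\item[(H4)] For each $i$, the Euler classes $e(V_{ij})$ are relatively prime non-zero-divisors.
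\end{enumerate}
Its conclusion is that restriction to the $F_i$ identifies $E_G^*(X)$ with
\begin{equation}\label{eq:HHH}
\Big\{(x_i)\in\prod_iE_G^*(F_i)\ \Big|\ e(V_{ij})\text{ divides }x_i-f_{ij}^*x_j\text{ for all }j<i\Big\}.
\end{equation}

We consider a compact Lie group $G$, a central torus $T\subset G$, and an arbitrary finite $G$-CW complex $X$. The one-skeleton of the $T$-action defines a subring $R\subset E_G^*(X^T)$, which is given by divisibility conditions as in \eqref{eq:HHH} whenever that skeleton is a graph of sphere bundles. Theorem~\ref{th:main} characterizes the spaces for which $E_G^*(X)\cong R$. For $G=T$ it says that
\[
E_T^*(X)\xrightarrow{\ \cong\ }R
\quad\Longleftrightarrow\quad
E_T^*(X)\to E_H^*(X)\text{ is onto for all closed $H$ of codimension}\le2 .
\]
This is the case $j=2$ of a criterion for the exactness of the first $j$ terms of the Atiyah--Bredon sequence. The complex oriented theory $E_G^*$ has to satisfy one condition, the Atiyah--Bott lemma, which is itself a special case of the criterion. Theorem~\ref{th:MU} establishes it for $MU_G^*$ and every compact Lie group $G$.

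The criterion can be checked in practice. For $MU_T^*$ and isolated fixed points, the whole Atiyah--Bredon sequence is exact if and only if $MU^{\odd}(X^H)=0$ for all closed $H\subset T$ (Corollary~\ref{cor:test}). The sequence is also exact for every space that satisfies (H1) with complex bundles over the components of a fixed set $X^T$ having finite components (Theorem~\ref{th:strat}). For these spaces (H2), (H3) and (H4) can all be discarded.

For rational Borel cohomology the criterion is due to Allday, Franz and Puppe \cite{AFP1}. Their work and its algebraic form in \cite{AFP2} are the model for ours. It concerns finitely generated modules over regular Noetherian rings, whereas $MU_G^*$ is not Noetherian. For $MU_T^*$, the earlier GKM theorems that we know of all require a stratification as above. We do not supersede \cite{HHH} in every case: it also allows non-compact groups, strata that are not fixed by a central torus, and integral cohomology with disconnected isotropy groups.

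Section~\ref{se:inj} sets out the hypotheses on $E_G^*$ and treats injectivity, and Section~\ref{se:main} contains the main theorem. In Section~\ref{se:MU} we verify the hypotheses for cobordism and other theories. Section~\ref{se:test} gives the test by fixed sets, and Section~\ref{se:strat} treats stratified spaces. The examples in Section~\ref{se:ex} show that the GKM description can hold without (H1), and that our remaining hypotheses cannot be omitted.

\section{The injectivity theorem for regular theories}\label{se:inj}

Let $G$ be a compact Lie group and $T\subset G$ a central torus of rank $r\ge1$. Let $E_G^*$ be a $\Z$-graded $G$-equivariant cohomology theory with a graded commutative product, satisfying the wedge axiom. Modules are graded modules over the even part of the coefficient ring. When $G=T$ and $H\subset T$ is closed, we put $E_H^*(X)=E_T^*(X\times T/H)$.

A \emph{finite complex} is a space of the $G$-homotopy type of a finite $G$-CW complex. By \cite{Ill}, compact smooth $G$-manifolds are finite complexes, and so are products of finite complexes and sphere bundles over them. Our statements are $G$-homotopy invariant, so we choose cell structures when convenient.

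\begin{assumption}\label{as:or}
Complex $G$-vector bundles $V\to Z$ over finite complexes have natural, multiplicative Thom classes $u(V)$, of degree twice the rank.
\end{assumption}

We keep this assumption throughout. It gives Euler classes $e(V)$ and, for $V$ of rank $d$, the Gysin sequence
\begin{equation}\label{eq:gysin}
\cdots\to E_G^{n-2d}(Z)\xrightarrow{e(V)}E_G^n(Z)\to E_G^n(S(V))\xrightarrow{\ \delta\ }E_G^{n+1-2d}(Z)\to\cdots .
\end{equation}
All representations below are complex.

\begin{assumption}[Atiyah--Bott lemma]\label{as:reg}
If a circle $K\subset T$ acts trivially on a finite complex $Y$, and $W$ is an irreducible representation of $G$ with $W^K=0$, then multiplication by $e(W)$ is injective on $E_G^*(Y)$.
\end{assumption}

We call $E_G^*$ \emph{regular} if it satisfies both assumptions.

The torus $T$ acts on an irreducible representation of $G$ through a character, its \emph{weight}. A sequence $W_1,\dots,W_s$ of irreducible representations is \emph{independent} if their weights are linearly independent. A sequence $e_1,\dots,e_s$ of ring elements is \emph{regular on} a module $N$ if each $e_i$ acts injectively on $N/(e_1,\dots,e_{i-1})N$. We allow the last quotient to be zero.

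\begin{lemma}\label{le:onto}
Let $X$ be a finite complex and put $Z_i=X\times S(W_1)\times\dots\times S(W_i)$. The sequence $e(W_1),\dots,e(W_s)$ is regular on $E_G^*(X)$ if and only if $E_G^*(X)\to E_G^*(Z_i)$ is onto for all $i\le s$. In that case $E_G^*(Z_i)$ is the quotient of $E_G^*(X)$ by the first $i$ Euler classes.
\end{lemma}

\begin{proof}
By \eqref{eq:gysin}, the map $E_G^*(Z_{i-1})\to E_G^*(Z_i)$ is onto if and only if $e(W_i)$ is injective on its source. Its kernel consists of the multiples of $e(W_i)$. Now use induction on $i$.
\end{proof}

\begin{lemma}\label{le:reg}
Let $E_G^*$ be regular, and let a subtorus $K\subset T$ act trivially on a finite complex $Y$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] If $V\to Y$ is a complex $G$-vector bundle with $V^K=0$, then $e(V)$ is injective on $E_G^*(Y)$.
\item[(b)] If the weights of $W_1,\dots,W_s$ are linearly independent on $K$, then $e(W_1),\dots,e(W_s)$ is regular on $E_G^*(Y)$.
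\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bundle $V$ is a summand of $Y\times U$ for some representation $U$ \cite[Proposition~2.4]{Seg}. Discarding $U^K$, we may assume that $U^K=0$. Some circle in $K$ then fixes no non-zero vector of $U$. So $e(U)$ is injective, and hence so is its divisor $e(V)$.

(b) Choose a circle in $K$ that acts trivially on $W_1,\dots,W_{i-1}$ but not on $W_i$. It acts trivially on $Y\times S(W_1)\times\dots\times S(W_{i-1})$, so $e(W_i)$ is injective on the cohomology of this space. Apply \eqref{eq:gysin} and Lemma~\ref{le:onto}.
\end{proof}

The next lemma is a form of the localization theorem.

\begin{lemma}\label{le:ann}
Let $(X,X')$ be a finite $G$-CW pair.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] Suppose that all $T$-orbits in $X\setminus X'$ have dimension at least $k$. Then $E_G^*(X,X')$ is annihilated by a finite product of ideals of the form $(e(W_1),\dots,e(W_k))$ with $W_1,\dots,W_k$ independent.
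\item[(b)] Suppose that $G=T$ and $X^H\subset X'$. Then $E_T^*(X,X')$ is annihilated by a product of Euler classes of characters that are non-trivial on $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on cells it suffices to annihilate $E_G^*(G/L)$ for each isotropy group $L$ of $X\setminus X'$. If $W^L\neq0$, then $e(W)$ does so, because $G/L\times W$ has a nowhere vanishing equivariant section.

In (a), there are $k$ independent characters of $T$ that are trivial on $T\cap L$. Each extends to a character of $TL$ that is trivial on $L$, and this extension occurs in some irreducible representation of $G$. In (b) we have $H\not\subset L$, so some character is trivial on $L$ but not on $H$.
\end{proof}

\begin{theorem}\label{th:inj}
Let $E_G^*$ be regular and $X$ a finite complex. The kernel of the restriction map $\imath^*:E_G^*(X)\to E_G^*(X^T)$ consists of the classes that are annihilated by $e(U)$ for some representation $U$ with $U^T=0$.
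\end{theorem}

\begin{proof}
The kernel is a quotient of $E_G^*(X,X^T)$, which is annihilated by such a class by Lemma~\ref{le:ann}(a). Conversely, these classes are injective on $E_G^*(X^T)$ by Lemma~\ref{le:reg}(a).
\end{proof}

\section{The description of $E_G^*(X)$ by the one-skeleton}\label{se:main}

We turn to the image of $\imath^*$. Let $X^{(k)}$ be the union of the $T$-orbits of dimension at most $k$, so that $X^{(-1)}=\emptyset$ and $X^{(0)}=X^T$. These subspaces are $G$-invariant because $T$ is central. Put
\[
A^k=E_G^*(X^{(k)},X^{(k-1)}),\qquad M^k=E_G^*(X,X^{(k-1)}).
\]
The connecting maps of triples give the \emph{Atiyah--Bredon sequence}
\begin{equation}\label{eq:AB}
0\to E_G^*(X)\xrightarrow{\ \imath^*\ }A^0\to A^1\to\dots\to A^r\to0 .
\end{equation}
We count $E_G^*(X)$ as its first term. The space $X^{(k)}$ is the union of the sets $X^K$ for the subtori $K$ of codimension $k$, and two of these meet inside $X^{(k-1)}$. Hence
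\begin{equation}\label{eq:wedge}
A^k=\prod_{\operatorname{codim}K=k}E_G^*(X^K,X^K\cap X^{(k-1)}),
\end{equation}
with finitely many non-zero factors if $X$ is finite. In particular the kernel of $A^0\to A^1$ is the ring
\begin{equation}\label{eq:R}
R=\Im\big(E_G^*(X^{(1)})\to E_G^*(X^T)\big)=\bigcap_{\operatorname{codim}K=1}\Im\big(E_G^*(X^K)\to E_G^*(X^T)\big).
\end{equation}
We say that the \emph{GKM description holds} if $\imath^*$ is injective with image $R$. This means that \eqref{eq:AB} is exact at its first two terms.

\begin{theorem}\label{th:main}
Let $E_G^*$ be regular, for example $MU_G^*$. Let $X$ be a finite complex and $j\ge1$. The following are equivalent.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] The sequence \eqref{eq:AB} is exact at its first $j$ terms.
\item[(b)] For all independent $W_1,\dots,W_s$ with $s\le j$, the sequence $e(W_1),\dots,e(W_s)$ is regular on $E_G^*(X)$.
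\item[(c)] For all such $W_1,\dots,W_s$, the map $E_G^*(X)\to E_G^*(X\times S(W_1)\times\dots\times S(W_s))$ is onto.
\end{enumerate}
If $G=T$, then (c) says that $E_T^*(X)\to E_H^*(X)$ is onto for every closed subgroup $H$ of codimension at most $j$. If in addition $E_T^{\odd}(X^T)=0$, the conditions are equivalent to
\begin{enumerate}
\item[(d)] $E_H^{\odd}(X)=0$ for every closed subgroup $H$ of codimension at most $j$.
\end{enumerate}
The case $j=2$ characterizes the GKM description. The case $j=r$ characterizes the exactness of the whole sequence.
\end{theorem}

The ring $R$ is combinatorial in the following situation.

\begin{definition}
A \emph{GKM graph} for $X$ is a family of complex $G$-vector bundles $\pi_a:V_a\to B_a$ over finite complexes, with $G$-maps $s_a,t_a:B_a\to X^T$, such that the following holds. Up to $G$-homotopy equivalence relative to $X^T$, the space $X^{(1)}$ is obtained from $X^T$ by attaching the cylinders $S(V_a)\times[0,1]$ along $s_a\pi_a$ and $t_a\pi_a$.
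\end{definition}

Loops and multiple edges are allowed, and the vertices need not be ordered. Given a GKM graph, the map $A^0\to A^1\cong\prod_aE_G^{*-1}(S(V_a))$ sends $x$ to the classes $\pm\pi_a^*(s_a^*x-t_a^*x)$. So \eqref{eq:gysin} gives
\begin{equation}\label{eq:graph}
R=\{x\in E_G^*(X^T)\mid e(V_a)\text{ divides }s_a^*x-t_a^*x\text{ for all }a\}.
\end{equation}

Integral cohomology is not regular. When the isotropy groups are connected, however, the criterion holds for every Borel theory.

\begin{theorem}\label{th:borel}
Let $E$ be any complex oriented, homotopy commutative ring spectrum, and put $E_T^*(X)=E^*(X\times_TET)$. Let $X$ be a finite $T$-CW complex with connected isotropy groups. Then \eqref{eq:AB} is exact at its first $j$ terms if and only if $E_T^*(X)\to E_S^*(X)$ is onto for every subtorus $S$ of codimension at most $j$.
\end{theorem}

\begin{remark}
These theorems are related to earlier results as follows.
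\begin{enumerate}\setlength{\itemsep}{0pt}
\item[A.] Suppose that (H1)--(H3) hold with complex bundles and that $T$ fixes the $F_i$. Suppose that the weights of each non-zero $V_{ij}$ are non-zero and span a line, with different lines for different $j$. Then $X^{(1)}$ is the union of the $F_i$ and the $D(V_{ij})$, and \eqref{eq:graph} is \eqref{eq:HHH}. Theorem~\ref{th:strat} recovers the result of \cite{HHH} in this case.
\item[B.] If $H_T^*(X;\Q)$ is free, the GKM description is the lemma of Chang and Skjelbred \cite{CS}, and the exactness of \eqref{eq:AB} is due to Bredon \cite{Bre}. Theorem~\ref{th:main} for $H_T^*(-;\Q)$ is essentially \cite[Theorem~5.7]{AFP1}. A version for $p$-tori is in \cite{AFP2}.
\item[C.] Atiyah's argument in \cite[Lecture~7]{Ati} proves \eqref{eq:AB} exact in $K$-theory when $K_T^*(X)$ is free.
\item[D.] For integral cohomology and $j=r$, Theorem~\ref{th:borel} is due to Franz and Puppe \cite{FP}.
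\item[E.] Bai and Pomerleano \cite{BP} proved the GKM description in Borel Morava $K$-theory for Hamiltonian GKM manifolds.
\end{enumerate}
\end{remark}

Both theorems rest on a depth argument that goes back to \cite{Ati}; see also \cite[Section~3]{AFP2}. We phrase it with Koszul homology, so that it needs no finiteness conditions on rings or modules. For a sequence $\ee=(e_1,\dots,e_s)$ and a module $N$, write $H_p(\ee;N)$ for the Koszul homology. We use the following facts from \cite[Section~1.6]{BH}, which hold over any commutative ring.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(K1)] $H_p(\ee;N)=0$ for $p>s$, and $H_s(\ee;N)$ is the submodule annihilated by the ideal $(\ee)$.
\item[(K2)] If $(\ee)$ contains a sequence of length $n$ that is regular on $N$, then $H_p(\ee;N)=0$ for $p>s-n$.
\item[(K3)] If $H_1(e_1,\dots,e_i;N)=0$ for all $i\le s$, then $\ee$ is regular on $N$.
\end{enumerate}

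\begin{lemma}\label{le:core}
Let $\mathcal S$ be a set of finite sequences of even degree elements of $E_G^*$, closed under taking initial segments. Assume that
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] $H_p(\ee;A^k)=0$ for all $\ee\in\mathcal S$ and $p>k$;
\item[(ii)] for $k\ge1$, the module $M^k$ is annihilated by a finite product of ideals $(\ee)$ with $\ee\in\mathcal S$ of length $k$.
\end{enumerate}
Then \eqref{eq:AB} is exact at its first $j$ terms if and only if every $\ee\in\mathcal S$ of length at most $j$ is regular on $M^0=E_G^*(X)$.
\end{lemma}

\begin{proof}
Let $\phi_k:M^{k+1}\to M^k$ be the natural map. Its image is the kernel of $M^k\to A^k$. If $\phi_k=0$, the long exact sequence of the triple $(X,X^{(k)},X^{(k-1)})$ reduces to
\begin{equation}\label{eq:ses}
0\to M^k\to A^k\to M^{k+1}\to0 ,
\end{equation}
where we suppress degree shifts. The map $A^{k-1}\to A^k$ factors through $M^k$. So if $\phi_0,\dots,\phi_{k-1}$ vanish, then \eqref{eq:AB} is exact at its $(k+1)$-st term if and only if $\phi_k=0$. Thus
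\begin{equation}\label{eq:phi}
\text{\eqref{eq:AB} is exact at its first $j$ terms}\iff\phi_0=\dots=\phi_{j-1}=0 .
\end{equation}
If $\phi_0,\dots,\phi_{k-1}$ vanish, then (i) and the long exact Koszul sequences of \eqref{eq:ses} give
\begin{equation}\label{eq:shift}
H_{p+k}(\ee;M^k)\cong H_{p+k-1}(\ee;M^{k-1})\cong\dots\cong H_p(\ee;M^0)\qquad(p\ge1,\ \ee\in\mathcal S).
\end{equation}

Suppose that $\phi_0,\dots,\phi_{j-1}$ vanish and that $\ee\in\mathcal S$ has length $s\le j$. Then $H_1(\ee;M^0)\cong H_{s+1}(\ee;M^s)=0$. By (K3), all such $\ee$ are regular on $M^0$.

Conversely, suppose that they are all regular. Let $k<j$, and assume inductively that $\phi_0,\dots,\phi_{k-1}$ vanish. For $\ee\in\mathcal S$ of length $k+1$ we have $H_{k+1}(\ee;M^k)\cong H_1(\ee;M^0)=0$. So no non-zero element of $M^k$ is annihilated by $(\ee)$. The same is then true for any finite product of such ideals. By (ii), one of these products annihilates the image of $\phi_k$. Hence $\phi_k=0$.
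\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\mathcal S$ consist of the Euler classes of independent sequences. Condition (ii) is Lemma~\ref{le:ann}(a).

To check (i), consider the factor of \eqref{eq:wedge} indexed by $K$. It is the cohomology of a finite pair on which $K$ acts trivially, so it is a summand of $E_G^*(Y)$ for a finite complex $Y$ with trivial $K$-action. Among $s$ independent weights, at least $s-k$ remain independent on $K$. Lemma~\ref{le:reg}(b) and (K2) now give (i).

Thus (a) and (b) are equivalent by Lemma~\ref{le:core}, and (b) and (c) by Lemma~\ref{le:onto}. Since $M^{k+1}=0$ for $k\ge r$, the case $j=r$ of \eqref{eq:phi} gives exactness everywhere.

Let $G=T$. For independent characters $\beta_1,\dots,\beta_s$ we have $S(\beta_1)\times\dots\times S(\beta_s)=T/H$, where $H$ is their common kernel. Every closed subgroup of codimension $s$ arises in this way, which gives the stated form of (c). Finally suppose that $E_T^{\odd}(X^T)=0$. Then (a) implies $E_T^{\odd}(X)=0$, and (c) then gives (d). Conversely, (d) forces the odd degree maps $\delta$ in the relevant Gysin sequences to vanish, which gives (c).
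\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:borel}]
Let $\Lambda$ be the character lattice of $T$. Let $\mathcal S$ consist of the Euler classes of the sequences $\beta_1,\dots,\beta_s$ that extend to a basis of $\Lambda$. Their common kernels are exactly the subtori. As the isotropy groups are subtori, the proof of Lemma~\ref{le:ann} gives (ii). By Lemmas~\ref{le:onto} and~\ref{le:core}, it remains to check (i).

Let $K$ have codimension $k<s$ and act trivially on $Y$. Let $\Lambda'$ be the span of the $\beta_i$. The restriction map from $\Lambda'$ to the character lattice of $K$ has a target of rank $r-k$, and its cokernel is a quotient of $\Lambda/\Lambda'\cong\Z^{r-s}$. So at least $s-k$ of its elementary divisors equal $1$. Hence there are $\gamma_1,\dots,\gamma_{s-k}\in\Lambda'$ that restrict to part of a basis of the characters of $K$. Their common kernel $T'$ has a complement inside $K$, and therefore
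\[
E_T^*(Y)=E_{T'}^*(Y)[[e(\gamma_1),\dots,e(\gamma_{s-k})]].
\]
The $e(\gamma_i)$ form a regular sequence on this module. By the formal group law they lie in the ideal $(e(\beta_1),\dots,e(\beta_s))$. Now (K2) and \eqref{eq:wedge} give (i).
\end{proof}

\section{Regularity of complex cobordism}\label{se:MU}

We use the following standard properties of tom Dieck's theory $MU_G^*$; see \cite{tD} and \cite{Com}. It satisfies Assumption~\ref{as:or}. For a class $x$ of even degree on a finite $G$-CW complex $P$, there are a representation $V$ and a pointed $G$-map
\begin{equation}\label{eq:rep}
f:S^V\wedge P_+\to Th(\gamma)\qquad\text{with}\qquad f^*u(\gamma)=u(V)\,x ,
\end{equation}
where $\gamma$ is the tautological bundle over a finite dimensional complex $G$-Grassmannian $Q$. A compact complex $G$-manifold $D$ with boundary has a fundamental class in $MU^G_*(D,\partial D)$, whose boundary depends only on the complex structure near $\partial D$.

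\begin{theorem}\label{th:MU}
The theory $MU_G^*$ is regular for every compact Lie group $G$ and every central torus $T$.
\end{theorem}

For $Y$ a point and $G$ abelian, Assumption~\ref{as:reg} follows from the evenness of the coefficient rings; see \cite{Com,Sin,Hau}. Schwede \cite{Sch} proved it, again for $Y$ a point, for the standard representation of $U(n)$ twisted by a character of a second factor. Our proof uses no evenness. It combines tom Dieck's passage to fixed points \cite{tD} with an induction on the order of isotropy, modelled on the classical proof that circle actions without fixed points bound \cite{Oss,HT}.

Let $K$, $Y$ and $W$ be as in Assumption~\ref{as:reg}, with $Y$ a finite $G$-CW complex. Identify $K$ with $U(1)$ so that $t$ acts on $W$ by $t^m$ with $m\ge1$. Let $C\subset K$ be the subgroup of order $m$. Put
\[
P=S(W)\times Y,\qquad B=P/K=\PP(W)\times Y,
\]
and let $\pi:P\to B$ be the projection. The group $C$ acts trivially on $P$, and $K/C$ acts freely. Call a representation, or a $G$-vector bundle over a base with trivial $K$-action, \emph{small} if all its $K$-weights lie in $\{1,\dots,m-1\}$.

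\begin{lemma}\label{le:descent}
Let $F$ be a compact Hausdorff $G$-space on which $C$ acts trivially and $K/C$ acts freely. Let $\xi=\xi_0\oplus\xi'$ be a complex $G$-vector bundle over $F$, where $\xi_0=\xi^C$. Then $\bar\xi_0=\xi_0/K$ is a $G$-vector bundle over $F/K$ that pulls back to $\xi_0$, and $\xi'$ is the pullback of a small $G$-vector bundle $\bar\xi'$ over $F/K$.
\end{lemma}

\begin{proof}
Write $\xi=\xi_0\oplus\dots\oplus\xi_{m-1}$, where $c\in C$ acts on $\xi_k$ as the scalar $c^k$. These summands are $G$-invariant since $C$ is central. Define a second action of $K$ on $\xi_k$ by $t*v=t^{-k}(tv)$, where $t^{-k}$ is a scalar. It commutes with $G$, factors through $K/C$, and covers the free action of $K/C$ on $F$. Its orbit space is therefore a $G$-vector bundle $\bar\xi_k$ over $F/K$ that pulls back to $\xi_k$. As $tv=t^k(t*v)$, the original action of $K$ on $\bar\xi_k$ has weight $k$. Take $\bar\xi'=\bigoplus_{k\ge1}\bar\xi_k$.
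\end{proof}

\begin{lemma}\label{le:lift}
For every homogeneous $x\in MU_G^*(P)$ there is a small representation $U$ such that $e(U)x$ lies in the image of $\pi^*:MU_G^*(B)\to MU_G^*(P)$.
\end{lemma}

\begin{proof}
The odd degree case follows from the even degree case for $Y\times S^1$, with trivial action on $S^1$. So we may choose $f$ as in \eqref{eq:rep}. Write $V=V_0\oplus V'$ and $\gamma|_{Q^C}=\gamma_0\oplus\gamma'$, where the first summands are the $C$-fixed parts. On $C$-fixed points, $f$ restricts to a $G$-map $f_0:S^{V_0}\wedge P_+\to Th(\gamma_0)$, and \eqref{eq:rep} restricts to
\begin{equation}\label{eq:fix}
f_0^*\big(u(\gamma_0)e(\gamma')\big)=u(V_0)\,e(V')\,x .
\end{equation}

Apply Lemma~\ref{le:descent} to the bundle $P\times V$ over $P$, and to the pullback of $\gamma$ to $F=Q^C\times P$. We obtain bundles $\bar V_0,\bar V'$ over $B$ and $\bar\gamma_0,\bar\gamma'$ over $F/K$. Consider the $G$-map
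\[
h:S^{V_0}\wedge P_+\to Th(\gamma_0)\wedge P_+,\qquad h(v,p)=(f_0(v,p),p).
\]
On $K$-orbits it induces a $G$-map $\bar h:Th(\bar V_0)\to Th(\bar\gamma_0)$. By the Thom isomorphism there is $z\in MU_G^*(B)$ with
\[
\bar h^*\big(u(\bar\gamma_0)e(\bar\gamma')\big)=u(\bar V_0)\,z .
\]
Pull this identity back to $S^{V_0}\wedge P_+$ and compare it with \eqref{eq:fix}. The result is
\[
\pi^*z=e(V')\,x=\pi^*e(\bar V')\cdot x .
\]
The small bundle $\bar V'$ is a summand of $B\times U$ for some representation $U$. Discarding the other $K$-isotypic parts of $U$, we may take $U$ small. If $\eta$ is a complement of $\bar V'$, then $e(U)x=\pi^*(e(\eta)z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:MU}]
Let $\delta:MU_G^*(P)\to MU_G^*(Y)$ be the map in the Gysin sequence of $Y\times W$. We first show that $\delta\pi^*=0$. Up to sign, $\delta$ is the slant product with the class $[S(W)]=\partial[D(W)]$. So $\delta\pi^*$ is the slant product with the image of $[S(W)]$ in $MU_*^G(\PP(W))$. The blow-up of $D(W)$ at the origin is a complex $G$-manifold that agrees with $D(W)$ near the boundary, and the projection $S(W)\to\PP(W)$ extends over it. Hence this image is zero.

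We now prove by induction on $m$ that $e(W)$ is injective on $MU_G^*(Y)$. Suppose that $e(W)a=0$. Then $a=\delta x$ for some $x$. By Lemma~\ref{le:lift} we can write $e(U)x=\pi^*z$ with $U$ small. So
\[
e(U)a=\delta\pi^*z=0 .
\]
If $m=1$, then $U=0$ and $e(U)=1$. If $m>1$, then $e(U)$ is injective by the inductive hypothesis, applied to the irreducible summands of $U$. In both cases $a=0$.
\end{proof}

The other examples are easier.

\begin{proposition}
The following theories are regular.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] $K_G^*$ and $H_G^*(-;\Q)$.
\item[(b)] Every complex oriented theory with a natural isomorphism $E_G^*(Y)\cong MU_G^*(Y)\otimes_{MU_G^*}E_G^*$ on finite complexes.
\item[(c)] For $G=T$, the Borel theory of a homotopy commutative ring spectrum $E$ such that $E^*$ is even and Noetherian, and such that for $n\ne0$ the series $[n](x)$ is non-zero modulo every homogeneous prime ideal. Examples are Morava $E$-theory and, at odd primes, Morava $K$-theory.
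\end{enumerate}
\end{proposition}

\begin{proof}
(a) The module $K_G^*(Y)$ is graded by the weights of the circle $K$. Up to a unit, $e(W)$ is $1$ plus terms whose weights all have the same sign, so it is injective. The rational case is the original lemma of Atiyah and Bott \cite[Section~13]{AB}: the ring $H_G^*(Y;\Q)$ is polynomial over $H_{G/K}^*(Y;\Q)$ on $c_1(W)$, and $e(W)$ has an invertible leading coefficient.

(b) By \eqref{eq:gysin}, Assumption~\ref{as:reg} says that $E_G^*(Y)\to E_G^*(Y\times S(W))$ is onto. Tensor products preserve surjections, so Theorem~\ref{th:MU} applies.

(c) Write $T=K\times T'$. Then $E_T^*(Y)=N[[x]]$ with $N=E_{T'}^*(Y)$. The Euler class is a formal sum $c+_F[n](x)$ with $c\in E_{T'}^*$ and $n\neq0$. Gysin sequences and induction on cells show that $N$ is finitely generated over the graded Noetherian ring $E_{T'}^*$. So $N$ has a finite filtration whose quotients are shifts of domains $E_{T'}^*/\mathfrak q$. If the Euler class vanished in the domain $(E_{T'}^*/\mathfrak q)[[x]]$, then so would its constant term $c$, and hence also $[n](x)$. This is excluded.
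\end{proof}

\section{A test by fixed point sets}\label{se:test}

In this section $G=T$. We reduce the exactness of \eqref{eq:AB} to a question about trivial actions.

\begin{theorem}\label{th:test}
Let $E_T^*$ be regular and $X$ a finite complex. Suppose that $E_H^{\odd}(X^H)=0$ for every closed subgroup $H\subset T$. Then \eqref{eq:AB} is exact, and $E_H^{\odd}(X)=0$ for every $H$.
\end{theorem}

\begin{proof}
We prove the conclusion for all the subcomplexes $Y=X^L$, by induction on the number of cells. The empty case is trivial. Let $H$ be the kernel of the action on $Y$. Then $Y=X^H$, so $E_H^{\odd}(Y)=0$. If $H'\not\subset H$, then $Y^{H'}=X^{HH'}$ is a proper subcomplex, and the conclusion holds for it.

Let $\beta_1,\dots,\beta_c$ be a basis of the characters that are trivial on $H$. Put $\ee=(e(\beta_1),\dots,e(\beta_c))$, and let $H_s$ be the common kernel of $\beta_1,\dots,\beta_s$. Thus $H_0=T$ and $H_c=H$. Call a module \emph{concentrated} if, for each closed $H'\not\subset H$, it is annihilated by a product of Euler classes of characters that are non-trivial on $H'$.

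\emph{Step 1. A concentrated module is annihilated by a power of the ideal $(\ee)$.} First note that $e(\alpha\beta^{-1})\in(e(\alpha),e(\beta))$ for all characters $\alpha,\beta$. Indeed, if one of them is non-trivial, then its Euler class is injective on $E_T^*$, and two Gysin sequences show that this ideal is the kernel of $E_T^*\to E_T^*(S(\alpha)\times S(\beta))$. The character $\alpha\beta^{-1}$ has a nowhere vanishing section over that space.

Now let $\mathfrak p$ be a prime ideal containing the annihilator of the module. The characters $\alpha$ with $e(\alpha)\in\mathfrak p$ form a subgroup. So they are the characters trivial on some closed subgroup $H'$. No product of Euler classes of other characters lies in $\mathfrak p$. Hence $H'\subset H$, and $(\ee)\subset\mathfrak p$. The finitely generated ideal $(\ee)$ therefore lies in the radical of the annihilator.

\emph{Step 2. The modules $N_s=E_{H_s}^{\odd}(Y)$ vanish.} We know that $N_c=0$. Suppose that $N_{s+1}=0$. By \eqref{eq:gysin}, we have $N_s=e(\beta_{s+1})N_s$. For $H'\not\subset H$ we have $E_{H_s}^{\odd}(Y^{H'})=0$, so $N_s$ is a quotient of $E_{H_s}^{\odd}(Y,Y^{H'})$. By Lemma~\ref{le:ann}(b), $N_s$ is concentrated. So $e(\beta_{s+1})$ acts on $N_s$ both nilpotently and surjectively, and $N_s=0$.

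It follows that all the maps $E_{H_s}^*(Y)\to E_{H_{s+1}}^*(Y)$ are onto. By Lemma~\ref{le:onto}, $\ee$ is regular on $E_T^*(Y)$.

\emph{Step 3. The maps $\phi_k$ for $Y$ vanish.} For $k\ge c$ this is clear, since $Y^{(c)}=Y$. Let $k<c$, and assume that $\phi_0,\dots,\phi_{k-1}$ vanish. For $H'\not\subset H$, the map $\phi_k$ for $Y^{H'}$ is zero. So $\Im\phi_k$ lies in the kernel of restriction to $Y^{H'}$, which is a quotient of $E_T^*(Y,Y^{H'}\cup Y^{(k-1)})$. By Lemma~\ref{le:ann}(b), $\Im\phi_k$ is concentrated, and so it is annihilated by a power of $(\ee)$. But \eqref{eq:shift} and Step 2 give
\[
H_c(\ee;M^k)\cong H_{c-k}(\ee;E_T^*(Y))=0 .
\]
By (K1), $\phi_k=0$.

Thus \eqref{eq:AB} is exact for $Y$. By Theorem~\ref{th:main}, the cohomology of $Y$ for any closed subgroup is a quotient of $E_T^*(Y)$, and $E_T^{\odd}(Y)=N_0=0$.
\end{proof}

For cobordism the test is non-equivariant and has a converse.

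\begin{corollary}\label{cor:test}
Let $X$ be a finite complex with $MU^{\odd}(X^T)=0$, for example one with isolated fixed points. Then \eqref{eq:AB} is exact in $MU_T^*$ if and only if $MU^{\odd}(X^H)=0$ for every closed $H\subset T$.

In particular, the GKM description of $MU_T^*(X)$ holds for every finite complex such that $H^{\odd}(X^H;\Z)=0$ for all $H$.
\end{corollary}

\begin{proof}
Let $\Sigma$ be the multiplicative set generated by the Euler classes of the characters that are non-trivial on $H$. Both $MU_H^*$ and $\Sigma^{-1}MU_H^*$ are non-zero free $MU^*$-modules on generators of even degree; see \cite{Com} for the first and \cite{tD,Sin} for the second. It follows that
\[
MU_H^*(X^H)\cong MU_H^*\otimes_{MU^*}MU^*(X^H),
\]
because for trivial actions both sides are cohomology theories on finite complexes that agree on a point. So the condition is sufficient by Theorem~\ref{th:test}.

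Conversely, if \eqref{eq:AB} is exact, then $MU_H^{\odd}(X)=0$ by Theorem~\ref{th:main}(d). Lemma~\ref{le:ann}(b) gives
\[
\Sigma^{-1}MU_H^*(X)\cong\Sigma^{-1}MU_H^*\otimes_{MU^*}MU^*(X^H),
\]
and hence $MU^{\odd}(X^H)=0$. The last assertion follows from the Atiyah--Hirzebruch spectral sequence.
\end{proof}

\section{Stratified spaces and Kac--Moody flag varieties}\label{se:strat}

We return to a general group $G$ and to the spaces of \cite{HHH}. These may be infinite.

\begin{theorem}\label{th:strat}
Let $E_G^*$ be regular. Let $X=\bigcup_{i\ge0}X_i$, where $X_0=\emptyset$ and $X_i$ is obtained from $X_{i-1}$ by attaching the disc bundle of a complex $G$-vector bundle $V_i\to F_i$ along an arbitrary $G$-map. Suppose that each $F_i$ is a finite complex with trivial $T$-action, and that either
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] $V_i^T=0$ for all $i$, or
\item[(b)] $E_G^{\odd}(F_i)=0$ for all $i$.
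\end{enumerate}
Then \eqref{eq:AB} is exact. In particular, $\imath^*$ is injective with image the ring $R$ of \eqref{eq:R}.
\end{theorem}

\begin{proof}
Up to filtered $G$-homotopy equivalence, the $X_i$ are finite subcomplexes of $X$. The long exact sequences of the pairs $(X_i,X_{i-1})$ break up into
\[
0\to E_G^{*-2\operatorname{rk}V_i}(F_i)\to E_G^*(X_i)\to E_G^*(X_{i-1})\to0 .
\]
In case (b) this holds by parity. In case (a) we argue as in \cite{HHH}: the first map followed by restriction to $F_i$ is multiplication by $e(V_i)$, which is injective by Lemma~\ref{le:reg}(a).

Let $\ee$ be the Euler classes of an independent sequence. By Lemma~\ref{le:reg}(b), $H_1(\ee;E_G^*(F_i))=0$. By induction on $i$, $H_1(\ee;E_G^*(X_i))=0$. So (K3) and Theorem~\ref{th:main} show that the sequences \eqref{eq:ses} are exact for each $X_i$.

To pass to the limit, we show by induction on $k$ that the maps $M^k(X_i)\to M^k(X_{i-1})$ and $A^k(X_i)\to A^k(X_{i-1})$ are onto. We know this for $M^0$. Suppose that it holds for $M^k$, and let $N$ be the cokernel of the map on $A^k$. By \eqref{eq:ses}, $N$ is a quotient of $M^{k+1}(X_{i-1})$. So it is annihilated by a product of ideals $(\ee)$ with $\ee$ of length $k+1$. The connecting map embeds $N$ in $A^k(X_i/X_{i-1})$. By (K1) and condition (i) of Lemma~\ref{le:core}, such a product annihilates no non-zero element of that module. Hence $N=0$. By \eqref{eq:ses}, the map on $M^{k+1}$ is onto as well.

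All $\lim^1$ terms therefore vanish. So the sequence \eqref{eq:ses} for $X$ is the inverse limit of those for the $X_i$, and it is exact.
\end{proof}

Now let $X=\mathcal G/\mathcal P$ be a Kac--Moody flag variety. Its Bruhat cells are complex representations of the compact torus of $\mathcal G$, and they give an invariant cell decomposition \cite[Section~5]{HHH}. Case (b) of the theorem applies to every subtorus.

\begin{corollary}
Let $T$ be any subtorus of the compact torus of $\mathcal G$. The sequence \eqref{eq:AB} for $\mathcal G/\mathcal P$ is exact in $MU_T^*$ and in $K_T^*$.
\end{corollary}

For the full torus, this continues the description in \cite{HHH} to a resolution. For a proper subtorus, roots may become collinear or zero, and (H4) may fail. This happens for a loop group when loop rotation is omitted, a case treated in homology in \cite{GKM2} and in $K$-theory in \cite{LSS}. Formula \eqref{eq:R} still reduces the computation to the fixed sets of subtori of codimension one.

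Case (a) covers Hamiltonian actions.

\begin{corollary}
Let $X$ be a closed Hamiltonian $G$-manifold and $T\subset G$ a central torus. Then \eqref{eq:AB} is exact in $MU_G^*$, whatever the fixed components and the weights.
\end{corollary}

\begin{proof}
A generic component of the moment map of $T$ is a $G$-invariant Morse--Bott function with critical set $X^T$. Its negative bundles are complex $G$-vector bundles with no non-zero $T$-fixed vectors. Equivariant Morse theory \cite{Was} gives a space as in Theorem~\ref{th:strat}(a) that is $G$-homotopy equivalent to $X$.
\end{proof}

\section{Examples}\label{se:ex}

\subsection{A GKM description without even cells}

The following space was studied in rational cohomology in \cite[Section~6.1]{AFP1}. Let $G=T=(S^1)^r$ act on $Y=(\C\PP^1)^r$ through the coordinate characters $\alpha_1,\dots,\alpha_r$, with $r\ge2$. Let $X$ be the complement of the points $p=(0,\dots,0)$ and $q=(\infty,\dots,\infty)$. Take $E_T^*$ to be $MU_T^*$ or $K_T^*$.

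The modules $E_H^*(Y)$ and $E_H^*(Y,X)$ are even. So $E_H^{\odd}(X)$ is the module of relations $a[p]+b[q]=0$ between the two point classes in $E_H^*(Y)$, with $a,b\in E_H^*$. Restrict such a relation to the subvariety where the $i$-th coordinate is $\infty$. Then $[p]$ goes to zero, and $[q]$ goes to $e(\alpha_i^{-1})$ times an element of a basis. So $e(\alpha_i^{-1})b=0$ for all $i$. If $\dim H>0$, Assumption~\ref{as:reg} for $T/H$ gives $b=0$, and by symmetry $a=0$. If $H$ is trivial, there is the relation $[p]=[q]$.

By Theorem~\ref{th:main}(d), the sequence \eqref{eq:AB} is exact at its first $r-1$ terms but not at the next. So the conditions of that theorem differ for different $j$. For $r\ge3$, the ring $MU_T^*(X)$ is given by \eqref{eq:graph} for the edge graph of the $r$-cube with two opposite vertices removed. Yet $X$ has cobordism in odd degrees, so it has no stratification (H1) by even cells.

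\subsection{The role of the hypotheses}

\emph{Orientation.} Let $E$ be a ring spectrum, and let the circle act on $\C^2$ by scalars. If $\imath^*$ is injective for the sphere $S^{\C^2}$ in Borel $E$-cohomology, then $E^*(\C\PP^\infty)\to E^*(\C\PP^1)$ is onto. So $E$ is complex orientable.

\emph{Regularity.} If a circle $K$ acts trivially on $Y$, then the sequence \eqref{eq:AB} for $K$ is trivially exact. Condition (b) of Theorem~\ref{th:main} for this action is Assumption~\ref{as:reg}. So a complex oriented theory satisfies the criterion for all subtori of $T$ and all finite complexes if and only if it is regular.

The conclusion of Theorem~\ref{th:strat} also fails without regularity. Take $H_T^*(-;\Z)$ with coefficient ring $\Z[x,y]$, and let $X=S^V$, where $V$ has weights $2x$ and $2y$. The pair $(2xy,0)$ lies in $R$. The image of $\imath^*$ consists of the pairs whose difference is divisible by $4xy$.

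\emph{Centrality.} It is not enough that $T$ be normal. Let $G=O(2)$ and $T=SO(2)$, and let $W$ be the complexified standard representation. In $K$-theory, the character of $e(W)$ vanishes on reflections, and that of $1-\det$ vanishes on rotations. So $(1-\det)\,u(W)$ is a non-zero class in $K_G^*(S^W)$ that restricts to zero on the $T$-fixed set.

\begin{thebibliography}{GKM04}\small\setlength{\itemsep}{0pt}

\bibitem[AFP14]{AFP1} C.~Allday, M.~Franz and V.~Puppe, Equivariant cohomology, syzygies and orbit structure, \emph{Trans. Amer. Math. Soc.} 366 (2014); arXiv:1111.0957.

\bibitem[AFP21]{AFP2} C.~Allday, M.~Franz and V.~Puppe, Syzygies in equivariant cohomology in positive characteristic, \emph{Forum Math.} 33 (2021); arXiv:2007.00496.

\bibitem[Ati74]{Ati} M.~F.~Atiyah, \emph{Elliptic operators and compact groups}, Lecture Notes in Math. 401, Springer, 1974.

\bibitem[AB83]{AB} M.~F.~Atiyah and R.~Bott, The Yang--Mills equations over Riemann surfaces, \emph{Philos. Trans. Roy. Soc. London Ser. A} 308 (1983).

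\bibitem[BP24]{BP} S.~Bai and D.~Pomerleano, Equivariant formality in complex-oriented theories, arXiv:2405.05821.

\bibitem[Bre74]{Bre} G.~E.~Bredon, The free part of a torus action and related numerical equalities, \emph{Duke Math. J.} 41 (1974).

\bibitem[BH98]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge Univ. Press, 1998.

\bibitem[CS74]{CS} T.~Chang and T.~Skjelbred, The topological Schur lemma and related results, \emph{Ann. of Math.} 100 (1974).

\bibitem[Com96]{Com} G.~Comeza\~na, Calculations in complex equivariant bordism, Chapter XXVIII of J.~P.~May, \emph{Equivariant homotopy and cohomology theory}, CBMS 91, Amer. Math. Soc., 1996.

\bibitem[tD70]{tD} T.~tom Dieck, Bordism of $G$-manifolds and integrality theorems, \emph{Topology} 9 (1970).

\bibitem[FP07]{FP} M.~Franz and V.~Puppe, Exact cohomology sequences with integral coefficients for torus actions, \emph{Transform. Groups} 12 (2007).

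\bibitem[GKM98]{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, Equivariant cohomology, Koszul duality, and the localization theorem, \emph{Invent. Math.} 131 (1998).

\bibitem[GKM04]{GKM2} M.~Goresky, R.~Kottwitz and R.~MacPherson, Homology of affine Springer fibers in the unramified case, \emph{Duke Math. J.} 121 (2004).

\bibitem[HHH05]{HHH} M.~Harada, A.~Henriques and T.~S.~Holm, Computation of generalized equivariant cohomologies of Kac--Moody flag varieties, \emph{Adv. Math.} 197 (2005).

\bibitem[HT72]{HT} A.~Hattori and H.~Taniguchi, Smooth $S^1$-action and bordism, \emph{J. Math. Soc. Japan} 24 (1972).

\bibitem[Hau22]{Hau} M.~Hausmann, Global group laws and equivariant bordism rings, \emph{Ann. of Math.} 195 (2022).

\bibitem[Ill83]{Ill} S.~Illman, The equivariant triangulation theorem for actions of compact Lie groups, \emph{Math. Ann.} 262 (1983).

\bibitem[LSS10]{LSS} T.~Lam, A.~Schilling and M.~Shimozono, $K$-theory Schubert calculus of the affine Grassmannian, \emph{Compos. Math.} 146 (2010).

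\bibitem[Oss70]{Oss} E.~Ossa, Fixpunktfreie $S^1$-Aktionen, \emph{Math. Ann.} 186 (1970).

\bibitem[Sch20]{Sch} S.~Schwede, Splittings of global Mackey functors and regularity of equivariant Euler classes, arXiv:2006.09435.

\bibitem[Seg68]{Seg} G.~Segal, Equivariant $K$-theory, \emph{Publ. Math. IH\'ES} 34 (1968).

\bibitem[Sin01]{Sin} D.~Sinha, Computations of complex equivariant bordism rings, \emph{Amer. J. Math.} 123 (2001).

\bibitem[Was69]{Was} A.~G.~Wasserman, Equivariant differential topology, \emph{Topology} 8 (1969).

\end{thebibliography}

\end{document}
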